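# A short proof of the minimax upper bound for norms of a probability density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldenshluger and Lepski showed that a kernel $U$-statistic estimates the $\mathbb L_p$-norm of a density on $\mathbb R^d$, for integer $p\ge2$, at the minimax rate over anisotropic Nikolskii classes. We give a short, self-contained proof of their theorem, for the same estimator and bandwidth. The bias and the variance are both controlled by one bound on the difference of two kernel smoothers. No maximal inequality or embedding theorem is used. The proof also weakens the integrability assumption on the density from $\mathbb L_q$ with $q\ge 2p-1$ to $\mathbb L_q$ with $q>p$, which answers a question raised in their paper.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^d$ with unknown density $f$, and let $p\ge2$ be an integer. The quantity to be estimated is $\|f\|_p=(\int f^p)^{1/p}$. The risk of an estimator $\widetilde N$ at $f$, and its maximal risk over a set $\mathbb F$ of densities, are
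$$
\mathcal R_n[\widetilde N,f]:=\Big(\mathbb E_f\big[\widetilde N-\|f\|_p\big]^2\Big)^{1/2},\qquad
\mathcal R_n[\widetilde N,\mathbb F]:=\sup_{f\in\mathbb F}\mathcal R_n[\widetilde N,f].
$$

Smoothness is measured by finite differences. Write $\Delta_{u,j}g(x)=g(x+u\boldsymbol e_j)-g(x)$, where $\boldsymbol e_j$ is the $j$-th coordinate vector, and let $\Delta^k_{u,j}$ be the $k$-th power of this operator.

**Definition 1.** Let $\vec\beta,\vec L\in(0,\infty)^d$ and $\vec r\in[1,\infty]^d$. The Nikolskii class $\mathbb N_{\vec r,d}(\vec\beta,\vec L)$ consists of the functions $g$ such that, for every $j=1,\dots,d$ and some integer $k_j>\beta_j$,
$$
\|g\|_{r_j}\le L_j,\qquad \|\Delta_{u,j}^{k_j}g\|_{r_j}\le L_j|u|^{\beta_j},\quad\forall u\in\mathbb R .
$$

From now on $\mathbb F$ is the set of densities in $\mathbb N_{\vec r,d}(\vec\beta,\vec L)$ with $\|f\|_q\le Q$, where $q\in(p,\infty]$ and $Q>0$. Put
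$$
\frac1\beta:=\sum_{j=1}^d\frac1{\beta_j},\qquad \frac1\omega:=\sum_{j=1}^d\frac1{\beta_jr_j},\qquad L_\beta:=\prod_{j=1}^dL_j^{1/\beta_j},\qquad \tau(s):=1-\frac1\omega+\frac1{\beta s}.
$$
The rate of convergence is $\phi_n:=L_\beta^{(1-1/p)/\tau(1)}\,n^{-(\theta\wedge1/2)}$, where
$$
\theta:=\begin{cases}
1/\tau(1), & \text{case (a): }\ \tau(p)\ge1;\\[1mm]
\dfrac{1/p-1/q}{1-1/q-(1-1/p)\tau(q)}, & \text{case (b): }\ \tau(p)<1,\ \tau(q)<0;\\[3mm]
\tau(p)/\tau(1), & \text{case (c): }\ \tau(p)<1,\ \tau(q)\ge0 .
\end{cases}\tag{1.1}
$$

Goldenshluger and Lepski (2022a, Theorem 1) proved that $\liminf_n\phi_n^{-1}\inf_{\widetilde N}\mathcal R_n[\widetilde N,\mathbb F]>0$ when $q\ge\max_jr_j$. In Goldenshluger and Lepski (2022b), cited below as [GL], they built an estimator attaining the rate $\phi_n$ when $\vec r\in[1,p]^d\cup[p,\infty]^d$ and $q\ge2p-1$. Our purpose is to prove this upper bound by a simpler argument, which works for every $q>p$.

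## 2. Estimator construction

The estimator is that of [GL]. Let $K$ be a bounded symmetric function supported on $[-\ell,\ell]^d$. For $h\in(0,\infty)^d$ set
$$
V_h:=\prod_{j=1}^dh_j,\qquad K_h(x):=V_h^{-1}K(x_1/h_1,\dots,x_d/h_d),\qquad S_h:=K_h*f,\qquad B_h:=S_h-f .
$$
Consider the symmetric function
$$
U_h(x_1,\dots,x_p):=(1-p)\int\prod_{i=1}^pK_h(y-x_i)\,{\rm d}y+\sum_{i=1}^p\prod_{m\ne i}K_h(x_m-x_i),\qquad x_i\in\mathbb R^d,
$$
and define
$$
\hat T_h:=\binom np^{-1}\sum_{I}U_h(X_I),\qquad \hat N_h:=|\hat T_h|^{1/p}.\tag{2.1}
$$
Here $I$ runs over the $p$-element subsets of $\{1,\dots,n\}$, and $X_I=(X_i)_{i\in I}$.

We bound the variance of $\hat T_h$ through a local average of $f$. Let $G$ be the indicator of $[-2\ell,2\ell]^d$, and let $G_h$ be rescaled in the same way as $K_h$.

**Lemma 1.** *For any density $f\in\mathbb L_p(\mathbb R^d)$, any $h\in(0,\infty)^d$ and any $n\ge p$,*
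$$
\big|\mathbb E_f\hat T_h-\|f\|_p^p\big|\le C\|f\|_p^{p-2}\|B_h\|_p^2,\tag{2.2}
$$
$$
{\rm var}_f[\hat T_h]\le C\bigg(\frac{\|f\|_p\,\|G_h*f\|_{2p}^{2p-2}}{n}+\frac{\|f\|_p^p}{n^pV_h^{p-1}}\bigg),\tag{2.3}
$$
*where $C$ depends only on $p$, $d$, $\ell$ and $K$.*

The proof is in the Appendix. The right-hand side of (2.3) is finite without any integrability of $f$ beyond $\mathbb L_p$.

## 3. Main result

We use the same kernel as [GL]; see also Kerkyacharian, Lepski and Picard (2001).

**Assumption 1.** The function $\mathcal K:\mathbb R\to\mathbb R$ is bounded, symmetric, supported on $[-1,1]$, and has integral $1$. For an integer $\ell>\max_j\beta_j$,
$$
K(x)=\prod_{j=1}^d\mathcal K_\ell(x_j),\qquad \mathcal K_\ell(y):=\sum_{i=1}^\ell\binom\ell i\frac{(-1)^{i+1}}{i}\,\mathcal K(y/i).
$$

In particular $\int K=1$.

Let $\vec r\in[1,p]^d\cup[p,\infty]^d$. Since $\tau(p)-1=\sum_j(1/p-1/r_j)/\beta_j$, we have $\vec r\in[p,\infty]^d$ in case (a) and $\vec r\in[1,p]^d$ in cases (b) and (c). A single parameter $w$ describes the bandwidth in all three cases:
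$$
w:=\begin{cases}1,&\text{case (a)};\\ 1/q,&\text{case (b)};\\ \beta(1/\omega-1),&\text{case (c)},\end{cases}
\qquad
\alpha_j:=\frac{1/r_j-w}{1/p-w},\qquad
\lambda:=\sum_{j=1}^d\frac{\alpha_j}{\beta_j}=\frac{1/\omega-w/\beta}{1/p-w}.
$$
In case (c) we have $\tau(s)=(1/s-w)/\beta$, and hence $w\le1/q<1/p$. So $\alpha_j\ge1$ in every case. The values of $\lambda$ in cases (a), (b) and (c) are, respectively,
$$
\frac{\tau(1)-1}{1-1/p},\qquad\frac{1-\tau(q)}{1/p-1/q},\qquad\frac1{1/p-w}.
$$
Comparing them with (1.1), we find that in every case
$$
1/\theta=1+\lambda(1-1/p).\tag{3.1}
$$

Fix arbitrary constants $b_1,\dots,b_d>0$ and define
$$
h(\delta):=\big(b_1\delta^{\alpha_1/\beta_1},\dots,b_d\delta^{\alpha_d/\beta_d}\big),\quad\delta>0;\qquad
\varepsilon:=n^{-\theta};\qquad \mathfrak h:=h(\varepsilon).\tag{3.2}
$$

**Theorem.** *Let $p\ge2$ be an integer, and let $q\in(p,\infty]$, $Q>0$, $\vec\beta,\vec L\in(0,\infty)^d$ and $\vec r\in[1,p]^d\cup[p,\infty]^d$. Under Assumption 1 there is a constant $C$, independent of $n$, such that the estimator (2.1) with the bandwidth (3.2) satisfies*
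$$
\mathcal R_n\big[\hat N_{\mathfrak h},\mathbb F\big]\le C\phi_n,\qquad\forall n\ge p .
$$

**Remark 1.** (i) This statement contains the theorem of [GL]. The bandwidth used there has coordinates
$$
L_j^{-1/\varkappa_j}\big(\mathfrak L/n\big)^{\frac{2}{\varkappa_jp_j[1+2(1-1/p)/\upsilon]}},\qquad \frac1\upsilon=\sum_{j=1}^d\frac1{\varkappa_jp_j},
$$
where $\mathfrak L>0$ does not depend on $n$. In our notation, $(\varkappa_j,p_j)=(\beta_j/\alpha_j,2)$ if $\vec r\in[1,p]^d$ and $\tau(q)>0$, and $(\varkappa_j,p_j)=(\beta_j,2/\alpha_j)$ otherwise. (When $\tau(q)=0$, the formulas for $w$ in cases (b) and (c) agree.) Thus $2/(\varkappa_jp_j)=\alpha_j/\beta_j$ and $2/\upsilon=\lambda$. By (3.1), that bandwidth is (3.2) with $b_j=L_j^{-1/\varkappa_j}\mathfrak L^{\theta\alpha_j/\beta_j}$.

(ii) Remark 1(i) of [GL] asks whether $q\ge2p-1$ is needed for the rate $\phi_n$. The theorem shows that it is not. The other problem posed there, in which $\vec r$ has coordinates on both sides of $p$, is not treated here.

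## 4. Discussion

### 4.1. Comparison with the earlier proof

We know of no earlier proof of the full upper bound other than that of [GL], whose statements we number as in the arXiv version. Cleanthous, Georgiadis and Lepski (2025) study adaptive estimation when $p=2$ and $q=\infty$. Our argument differs from that of [GL] in three places.

- *Variance.* In [GL] the two parts of $U_h$ are treated separately, and their conditional expectations are bounded with the strong maximal operator. This produces $\|f\|_{2p-1}$, which is the source of the condition $q\ge2p-1$. We use only the size and the support of $U_h$.

- *Smoothness.* In [GL] an embedding-type bias bound is imported from Goldenshluger and Lepski (2014) as Lemma 3, and a multiplicative inequality between norms of $f$ is derived from it as Lemma 4. We replace both by Proposition 1, which is proved directly from Definition 1.

- *Final computation.* In [GL] the class is split according to the size of $\|f\|_p$, and the exponents of $p$ variance terms are computed on each part, regime by regime. Here the regimes play no role after Proposition 1. What remains is two geometric series and the identity (3.1).

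### 4.2. Origins of the ingredients

We take from [GL] the estimator, the bandwidth, inequality (2.2), and the use of interpolation in cases (a) and (b). Inequality (5.2) merges their two bounds for passing from $\hat T_h$ to $\hat N_h$. The splitting of $B_h$ by coordinates is standard; see Goldenshluger and Lepski (2014).

Summing differences of approximations over dyadic scales is the classical method for proving embedding theorems (Nikolskii, 1975), and the identity (5.5) is a familiar device in approximation theory. Lemma 2 is a form of the inequality of Marchaud (1927). Dividing by the central binomial coefficient, which makes it uniform in the order of the difference, is an idea used by Foucart, Kryakin and Shadrin (2009).

The proof of (2.3) applies the covariance count of Hoeffding (1948) as one does for collision statistics of discrete distributions; on these, see Acharya et al. (2017), Obremski and Skorski (2017) and Skórski (2026). Our contribution is to keep the local average $G_h*f$ in the variance bound and to control it by the same expansion that controls the bias.

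## 5. Proofs

Throughout this section $f\in\mathbb F$. The letter $C$ denotes constants that may depend on the parameters in the theorem, on the kernel and on $b_1,\dots,b_d$, but not on $f$, $n$ or $\delta$. We write $K_\delta,G_\delta,S_\delta,B_\delta$ for the objects with bandwidth $h(\delta)$.

### 5.1. Preliminaries

Besides the inequalities of Hölder and Minkowski, we need three textbook facts (Folland, 1999).

- *Interpolation.* If $1/s=a/s_0+(1-a)/s_1$ with $a\in[0,1]$, then $\|g\|_s\le\|g\|_{s_0}^a\|g\|_{s_1}^{1-a}$.

- *Approximate identity.* Since $f\in\mathbb L_p$, $\int K=1$ and $h(\delta)\to0$, we have $S_\delta\to f$ in $\mathbb L_p$ as $\delta\to0$.

- *Young's inequality.* Since $V_{h(\delta)}=b_1\cdots b_d\,\delta^\lambda$, it takes the form
$$
\|K_\delta*g\|_s+\|G_\delta*g\|_s\le C\delta^{-\lambda(1/\sigma-1/s)}\|g\|_\sigma,\qquad1\le\sigma\le s\le\infty.\tag{5.1}
$$

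The next lemma serves only to replace the orders $k_j$ in Definition 1, which may vary with $f$, by the order $\ell$ of the kernel. It is obvious when $k\le\ell$, and is proved in the Appendix.

**Lemma 2.** *Let $0<\gamma<\ell$, $r\in[1,\infty]$ and $g\in\mathbb L_r(\mathbb R^d)$. Suppose that for some integer $k\ge1$ one has $\|\Delta^k_{u,j}g\|_r\le L|u|^\gamma$ for all $u$. Then $\|\Delta^\ell_{u,j}g\|_r\le cL|u|^\gamma$ for all $u$, where $c$ depends only on $\ell$ and $\gamma$.*

### 5.2. Reduction to the risk of $\hat T_{\mathfrak h}$

Put
$$
t:=\|f\|_p\vee\varepsilon .
$$
Interpolation between $\mathbb L_1$ and $\mathbb L_q$ gives $t\le1\vee Q$.

For $x,y\ge0$ we have $|x^p-y^p|\ge|x-y|(x\vee y)^{p-1}$. Moreover, if $|x-y|>\varepsilon$, then $x\vee y\ge y\vee\varepsilon$. Take $x=\hat N_{\mathfrak h}$ and $y=\|f\|_p$, and note that $|x^p-y^p|\le|\hat T_{\mathfrak h}-y^p|$. We obtain
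$$
\big|\hat N_{\mathfrak h}-\|f\|_p\big|\le\varepsilon+t^{1-p}\big|\hat T_{\mathfrak h}-\|f\|_p^p\big|.\tag{5.2}
$$

### 5.3. Proof of Theorem

#### 5.3.1. Bound for the increments

The smoothness of $f$ is used only in the following statement.

**Proposition 1.** *Let $D_\delta:=S_\delta-S_{2\delta}$. For all $\delta>0$ and $s\in\{p,2p\}$,*
$$
\|D_\delta\|_s\le C\delta^{1-\lambda(1/p-1/s)} .
$$

**Proof.** $1^0$. Let $h=h(\delta)$, and let $P_j$ be convolution with $h_j^{-1}\mathcal K_\ell(\cdot/h_j)$ in the $j$-th variable. Its norm on every $\mathbb L_\sigma$, $1\le\sigma\le\infty$, is at most $\|\mathcal K_\ell\|_1$. Since $S_\delta=P_1\cdots P_df$,
$$
B_\delta=\sum_{j=1}^dB^{(j)}_\delta,\qquad B_\delta^{(j)}:=P_1\cdots P_{j-1}(P_jf-f).
$$
The definition of $\mathcal K_\ell$ and the symmetry of $\mathcal K$ give
$$
P_jf-f=(-1)^{\ell+1}\int_{-1}^1\mathcal K(z)\,\Delta^\ell_{zh_j,j}f\,{\rm d}z .
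$$
By Minkowski's inequality and Lemma 2, $\|P_jf-f\|_{r_j}\le Ch_j^{\beta_j}$. Hence
$$
\|B^{(j)}_\delta\|_{r_j}\le C\delta^{\alpha_j},\qquad \|B^{(j)}_\delta\|_\sigma\le C\|f\|_\sigma,\quad 1\le\sigma\le\infty.\tag{5.3}
$$

$2^0$. We claim that there are $\sigma_j\in[1,p]$, independent of $\delta$, such that
$$
\|B^{(j)}_\delta\|_{\sigma_j}\le C\delta^{1+\lambda(1/\sigma_j-1/p)}.\tag{5.4}
$$

In cases (a) and (b) take $\sigma_j=p$. Here $1/w$ equals $1$ or $q$, so $\|f\|_{1/w}\le1\vee Q$. The definition of $\alpha_j$ says that $1/p=\alpha_j^{-1}/r_j+(1-\alpha_j^{-1})w$. Interpolation and (5.3) therefore give
$$
\|B^{(j)}_\delta\|_p\le\|B^{(j)}_\delta\|_{r_j}^{1/\alpha_j}\,\|B^{(j)}_\delta\|_{1/w}^{1-1/\alpha_j}\le C\delta .
$$

In case (c) take $\sigma_j=r_j$. Here $\lambda=1/(1/p-w)$, so $\alpha_j=1+\lambda(1/r_j-1/p)$, and (5.4) is the first bound in (5.3).

$3^0$. Because convolutions commute,
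$$
D_\delta=K_{2\delta}*B_\delta-K_\delta*B_{2\delta}.\tag{5.5}
$$
Split $B_\delta$ and $B_{2\delta}$ by coordinates, and apply (5.1) and (5.4) to each term:
$$
\|D_\delta\|_s\le C\sum_{j=1}^d\delta^{-\lambda(1/\sigma_j-1/s)}\,\delta^{1+\lambda(1/\sigma_j-1/p)}=Cd\,\delta^{1-\lambda(1/p-1/s)}.\qquad\blacksquare
$$

We apply the proposition to the telescoping expansion
$$
f=S_\eta+\sum_{i\ge1}D_{2^{-i}\eta},\qquad\eta>0,\tag{5.6}
$$
which holds in $\mathbb L_p$ because $S_\delta\to f$. We take $\eta=\varepsilon$ for the bias and $\eta=t$ for the variance.

#### 5.3.2. Bound for the bias

By (5.6) and Proposition 1 with $s=p$, we have $\|B_\varepsilon\|_p\le C\sum_{i\ge1}2^{-i}\varepsilon=C\varepsilon$. Then (2.2) yields
$$
\big|\mathbb E_f\hat T_{\mathfrak h}-\|f\|_p^p\big|\le Ct^{p-2}\varepsilon^2\le Ct^{p-1}\varepsilon.\tag{5.7}
$$

#### 5.3.3. Bound for the variance

Convolution with $G_\varepsilon$ maps $\mathbb L_p$ continuously into $\mathbb L_{2p}$, so it may be applied term by term to (5.6) with $\eta=t$. The terms satisfy
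$$
\|G_\varepsilon*S_t\|_{2p}\le Ct^{1-\lambda/(2p)},\qquad
\|G_\varepsilon*D_\delta\|_{2p}\le C\delta\,(\delta\vee\varepsilon)^{-\lambda/(2p)} .
$$
The first bound follows from (5.1) and $\|f\|_p\le t$. For the second, (5.1) bounds the left-hand side both by $C\|D_\delta\|_{2p}$ and by $C\varepsilon^{-\lambda/(2p)}\|D_\delta\|_p$, and Proposition 1 applies to each. With $\delta_i:=2^{-i}t$ we thus have
$$
\|G_\varepsilon*f\|_{2p}\le C\sum_{i\ge0}\delta_i\,(\delta_i\vee\varepsilon)^{-\lambda/(2p)}.\tag{5.8}
$$

Let $\rho:=1+n\varepsilon^2$. The function $x^{2-1/\theta}$ is monotone and equals $n\varepsilon^2$ at $x=\varepsilon$, so it is at most $C\rho$ on $[\varepsilon,1\vee Q]$. Taking $x=\delta_i\vee\varepsilon$ and using (3.1), we get
$$
\big[\delta_i\,x^{-\lambda/(2p)}\big]^{2p-2}=\delta_i^{2p-2}x^{1-1/\theta}\le C\rho\,\delta_i^{2p-2}/x\le C\rho\,\delta_i^{2p-3}.
$$
Since $2p-3>0$, the series (5.8) is dominated by a geometric one, and
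$$
\|G_\varepsilon*f\|_{2p}^{2p-2}\le C\rho\,t^{2p-3}.
$$
Also, by (3.1), $nV_{\mathfrak h}^{1-1/p}$ is a constant multiple of $1/\varepsilon$. Substituting these two facts into (2.3) and using $\varepsilon\le t$, we obtain
$$
{\rm var}_f[\hat T_{\mathfrak h}]\le C\big(n^{-1}\rho\,t^{2p-2}+t^p\varepsilon^p\big)\le Ct^{2p-2}\big(n^{-1}+\varepsilon^2\big).\tag{5.9}
$$

#### 5.3.4. Completion of the proof

Insert (5.7) and (5.9) into (5.2). The powers of $t$ cancel, and for every $f\in\mathbb F$
$$
\mathcal R_n[\hat N_{\mathfrak h},f]\le C\big(n^{-1/2}+n^{-\theta}\big)\le C\phi_n.\qquad\blacksquare
$$

## 6. Appendix

**Proof of Lemma 1.** $1^0$. By independence and the symmetry of $K$,
$$
\mathbb E_f\hat T_h=(1-p)\int S_h^p+p\int S_h^{p-1}f=\int\big[S_h^p+pS_h^{p-1}(f-S_h)\big].
$$
By Taylor's formula, the last integrand differs from $f^p$ by at most $\binom p2(f+|S_h|)^{p-2}B_h^2$. Hölder's inequality and the bound $\|S_h\|_p\le\|K\|_1\|f\|_p$ give (2.2).

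$2^0$. Put $F:=G_h*f$ and $\Pi:=\prod_j[-2\ell h_j,2\ell h_j]$, so that $\mathbb P_f\{X_1\in x+\Pi\}=V_hF(x)$. From its definition, $U_h$ is bounded in absolute value by $CV_h^{1-p}$, and it vanishes unless all differences of its arguments lie in $\Pi$.

If $I\cap J=\emptyset$, then $U_h(X_I)$ and $U_h(X_J)$ are independent. Suppose that $|I\cap J|=k\ge1$, and fix $i\in I\cap J$. The product $U_h(X_I)U_h(X_J)$ vanishes unless the other $2p-k-1$ observations indexed by $I\cup J$ all fall in $X_i+\Pi$. The two factors have the same mean, so conditioning on $X_i$ gives
$$
{\rm cov}_f\big(U_h(X_I),U_h(X_J)\big)\le\mathbb E_f\big|U_h(X_I)U_h(X_J)\big|\le CV_h^{2-2p}\int f\,(V_hF)^{2p-k-1}.
$$
The proportion of pairs $(I,J)$ with $|I\cap J|=k$ is $\binom pk\binom{n-p}{p-k}/\binom np\le Cn^{-k}$. Therefore
$$
{\rm var}_f[\hat T_h]\le C\int f\sum_{k=1}^p\frac{F^{2p-k-1}}{n^kV_h^{k-1}}
\le C\bigg(\frac1n\int fF^{2p-2}+\frac1{n^pV_h^{p-1}}\int fF^{p-1}\bigg),
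$$
because the largest term of a geometric progression is its first or its last. By Hölder's inequality with exponents $p$ and $p/(p-1)$,
$$
\int fF^{2p-2}\le\|f\|_p\|F\|_{2p}^{2p-2},\qquad\int fF^{p-1}\le\|f\|_p\|F\|_p^{p-1}\le C\|f\|_p^p .
$$
This proves (2.3). $\blacksquare$

**Proof of Lemma 2.** We drop the index $j$. Let $E_yg:=g(\cdot+y\boldsymbol e_j)$ and $A_v:=\int_0^1E_{vz}\,{\rm d}z$. These operators commute and have norm at most $1$ on $\mathbb L_r$. The expression
$$
v\,\Delta_uA_v=\Big(\int_0^{u+v}-\int_0^u-\int_0^v\Big)E_y\,{\rm d}y
$$
is symmetric in $u$ and $v$. Hence $v\Delta_uA_v=u\Delta_vA_u$, and
$$
\|\Delta_u^\ell A_v^\ell g\|_r\le|u/v|^\ell\,\|\Delta_v^\ell g\|_r,\qquad v\ne0.\tag{6.1}
$$

Let $m:=\lfloor k/2\rfloor$. In the identity $E_{-my}\Delta^k_y=\sum_{i=0}^k(-1)^{k-i}\binom kiE_{(i-m)y}$, put $y=v(z_1+\dots+z_\ell)$ and integrate over $z\in[0,1]^\ell$. Solving for the term $i=m$ gives
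$$
g=R+\sum_{i\ne m}c_iA^\ell_{(i-m)v}\,g,\qquad|c_i|\le1,\qquad\|R\|_r\le\binom km^{-1}L\,(\ell|v|)^\gamma.\tag{6.2}
$$

For $\eta>0$ let $M:=\sup_{|u|\ge\eta}|u|^{-\gamma}\|\Delta_u^\ell g\|_r$, which is finite because $g\in\mathbb L_r$. Take $|u|\ge\eta$ and $v=au$ with $a:=(2k)^{1/(\ell-\gamma)}\ge1$, and apply $\Delta^\ell_u$ to (6.2). For $i\ne m$ we have $|(i-m)v|\ge a|u|\ge\eta$. So, by (6.1), each of the $k$ terms of the sum contributes at most $a^{\gamma-\ell}M|u|^\gamma=M|u|^\gamma/(2k)$. It follows that
$$
M\le2^\ell(\ell a)^\gamma\binom km^{-1}L+\frac M2 .
$$
Since $a$ grows polynomially in $k$ and $\binom km\ge2^k/(k+1)$, we get $M\le cL$ with $c$ depending only on $\ell$ and $\gamma$. Letting $\eta\to0$ finishes the proof. $\blacksquare$
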